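# QUANTITATIVE ANALYSIS OF A FRACTURE SURFACE BELOW THE RESOLUTION OF THE ATOMIC FORCE MICROSCOPE TIP

Claude

*Autonomous unpublished manuscript*

**Abstract**: An atomic force microscope records a fracture surface dilated by its tip, and roughness exponents are regarded as unmeasurable below a cut-off set by the tip radius. We prove that this cut-off does not limit the *statistics* of the surface. If the surface has an independent Gaussian component, however weak, the law of its image determines the tip and the whole law of the surface. For a Gaussian surface, the height-height correlation at any distance $r$ follows, to fixed relative accuracy, from a number of images *polynomial* in $1/r$. For a Gaussian surface with two regimes, both exponents and the crossover length follow from $n$ noisy images at the optimal rate $n^{-1/2}$, wherever the crossover lies.

## I. INTRODUCTION

Fracture surfaces have been described as self-affine since the work of Mandelbrot, Passoja and Paullay [1]. By combining atomic force microscopy (AFM) with electron microscopy, Daguier, Hénaux, Bouchaud and Creuzet [2] found two regimes on a Ti$_3$Al-based alloy. The roughness index is $\zeta_{QS}\simeq0.5$ below a crossover length $\xi_{QS}$, and $\zeta\simeq0.8$ above it. Their analysis takes the recorded heights for the true ones, and it ends at the shortest lengthscales in a flat regime affected by the instrument. It also leaves the crossover uncertain by a decade: $(\zeta,\xi_{QS})=(0.78,\ 0.1\,\mu\mathrm m)$ and $(0.84,\ 1\,\mu\mathrm m)$ both fit the data.

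The tip has since been recognised as a basic limitation. The image is a dilation of the surface, and the regions that the tip does not touch cannot be reconstructed [3]. For a parabolic tip of radius $R$ and a surface of topothesy $l$, Lechenault *et al.* [4] showed that the measured correlation function is spurious below
$$\Delta x_c\sim(R\,l^{1-\zeta})^{1/(2-\zeta)},$$
and concluded that the exponent can only be measured above this length. They matched a simulated dilated profile to their data by trial and error, and left open the reconstruction of the original statistics from a smoothed profile. Current practice discards the spectrum beyond a similar cut-off [5]. Neural networks have been trained to sharpen images [6], but we know of no result showing that the lost statistics can be recovered.

In this paper we solve the reconstruction problem in the rigid-contact model of [3, 4]. From a recorded image one can compute what any blunter probe would read. The *mean* reading turns out to be an entire function of the probe shape, so it can be extrapolated to probes sharper than the real one. Theorem 1 deduces that no statistical information is lost. It allows non-Gaussian surfaces, as small-scale observations require [7]. Theorem 2 shows that resolution has a polynomial cost for Gaussian surfaces. Theorem 3 treats the two-regime law.

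Several ingredients have precedents. Degrading data and extrapolating back is the idea of simulation-extrapolation [8]. Analytic extrapolation has been used for choice models [9] and truncated densities [10]. The identification of the tip follows the principle of blind reconstruction [3]. Locating a maximum by stationarity is Molchan's argument [11], and the compactness scheme of Theorem 3 is familiar in inverse problems [12].

## II. THEORETICAL

The surface is a random continuous function $Z$ on $\mathbb R^d$, with $d=1$ or $2$ and $Z(y)=o(|y|)$ at infinity. The tip is a convex function $T:\mathbb R^d\to[0,\infty)$ with $T(0)=0$, of class $C^2$ near $0$ with positive definite Hessian. Let $B(\rho)$ be the closed ball of radius $\rho$ about $0$. The scanned window is $W=B(1)$, and the image is
$$M(x)=\max_y\,[Z(y)-T(y-x)],\qquad x\in W. \tag{1}$$
Only height differences are used. We have $n$ independent images, each known with uniform error at most $\eta$, and we put $\varepsilon=n^{-1/2}+\eta$.

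The surface obeys the following hypothesis.

**(G)** Up to an additive constant, $Z$ has the law of $G+X$. Here $G$ is a centred stationary Gaussian field with spectral density $S_G(k)=c_0(1+|k|^2)^{-d/2-H}$ for some $c_0,H>0$. The field $X$ is independent of $G$ and otherwise arbitrary.

Every fractional Brownian surface satisfies (G), since its spectral density dominates such an $S_G$.

A *test function* is a smooth $h$ supported in $B(1/2)$. The Cameron–Martin theorem [13] provides a centred Gaussian variable $I_h$, of variance $N(h)^2=\int|\hat h|^2/S_G$, such that
$$E f(Z+\lambda h)=E\big[f(Z)\,e^{\lambda I_h-\lambda^2N(h)^2/2}\big] \tag{2}$$
for every bounded function $f$ of the height differences. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $B(1/2)$ and to $0$ outside $B(1)$. A multiple of a translate of $\chi(\cdot/w)$ is a *needle* of width $w$. By scaling, $N(\chi(\cdot/w))\le Cw^{-H}$ for $w\le1$.

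We also use that a continuous Gaussian field with non-degenerate increments almost surely has at most one maximiser ([14], Lemma 2.6).

### Virtual probes

Define
$$P(y)=\min_{x\in W}T(y-x),\qquad F(Z)=\max_y[Z(y)-P(y)]=\max_WM .$$
Thus $P$ is a flat punch, vanishing on $W$, and $F(Z+h)$ is the reading of the probe $P-h$. Put
$$g_h(x)=\min_y[h(y)+T(y-x)],\qquad \Psi_h=\max_W(M+g_h)-\max_WM .$$
The number $\Psi_h$ is computed from the image, and $|\Psi_h|\le\|h\|_\infty$.

**Lemma 1.** *There is $\kappa\in(0,1]$, depending only on $T$, such that $\Psi_h=F(Z+h)-F(Z)$ whenever $\|h\|_{C^2}\le\kappa$. Such test functions are called admissible.*

*Proof.* By (1), $\max_W(M+g_h)=\max(Z-P_h)$, where $P_h(y)=\min_{x\in W}[T(y-x)-g_h(x)]$. We show that $P_h=P-h$.

For $y\in W$, the inequality $P_h(y)\ge-h(y)$ follows from the definition of $g_h$. For $y\notin W$ and $x\in W$, let the segment $[x,y]$ cross $\partial W$ at $x'$. Convexity and $h(x')=0$ give
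$$T(y-x)\ge T(y-x')+T(x'-x)\ge P(y)+g_h(x).$$
Hence $P_h\ge P-h$ everywhere.

Conversely, for $y\in W$ choose $u$ near $0$ with $\nabla T(u)=-\nabla h(y)$. Then $x=y-u$ lies in $W$, because $u=0$ unless $y\in B(1/2)$. For all $v$,
$$T(u+v)-T(u)-v\cdot\nabla T(u)\ge c\min(|v|,|v|^2).$$
The corresponding remainder of $h$ at $y$ has modulus at most $C\kappa\min(|v|,|v|^2)$. For small $\kappa$, the point $y$ therefore minimises $h+T(\cdot-x)$, and $P_h(y)\le-h(y)$. The same argument shows that $g_h=0$ on $\partial W$. This settles the case $y\notin W$, where the minimum defining $P(y)$ is attained on $\partial W$. ∎

For any test function, set $\varphi_h(\lambda)=E[F(Z+\lambda h)-F(Z)]$. It is observable for $0\le\lambda\le\lambda_0=\min(1,\kappa/\|h\|_{C^2})$. With $\lambda_j=j\lambda_0/m$, estimate $\varphi_h(1)$ by Lagrange extrapolation:
$$\hat\varphi_h=\sum_{j=0}^m c_j\,\overline\Psi_{\lambda_jh},\qquad c_j=\prod_{i\ne j}\frac{1-\lambda_i}{\lambda_j-\lambda_i}. \tag{3}$$
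The bar denotes the average over the $n$ images.

**Lemma 2.** *Under (G), $\varphi_h$ extends to an entire function. The root mean square error of (3) is at most*
$$\|h\|_\infty\big(eN(h)^2/m\big)^{m/2}+2(2e/\lambda_0)^m\varepsilon . \tag{4}$$

*Proof.* Write $N=N(h)$. Let $D(Z)$ be the largest value of $h$ on the maximisers of $Z-P$. The convex function $\lambda\mapsto F(Z+\lambda h)$ has right derivative $D(Z+\lambda h)$. By (2),
$$\varphi_h'(\lambda)=E\big[D(Z)e^{\lambda I_h-\lambda^2N^2/2}\big].$$
This is entire, with modulus at most $\|h\|_\infty e^{N^2(\mathrm{Im}\,\lambda)^2/2}$.

The interpolation remainder at $1$ is at most $\sup_{[0,1]}|\varphi_h^{(m+1)}|/(m+1)!$. Cauchy's estimate on circles of radius $\sqrt m/N$ gives the first term of (4). Each average has root mean square error at most $2\varepsilon$, and
$$\sum_j|c_j|\le(m/\lambda_0)^m\sum_j\frac1{j!\,(m-j)!}\le(2e/\lambda_0)^m .$$
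This gives the second term. ∎

For fixed $h$, the choice $m\simeq2\log(1/\varepsilon)/\log\log(1/\varepsilon)$ makes (4) equal to $\varepsilon^{1-o(1)}$, however sharp the probe $P-h$ is.

### General surfaces

**Theorem 1.** *Suppose that two tips, applied to two surfaces obeying (G), give images with the same law. Then the tips coincide on $W$, and the height differences of the two surfaces have the same law inside $B(1/2)$.*

*Proof.* Call the pairs $(T,Z)$ and $(T',Z')$. Add to $Z'$ a sufficiently tall and narrow needle at $0$. With positive probability, its image is then uniformly as close as we wish to $-T'(-x)$, up to a constant. By (2), this also has positive probability without the needle. So $-T'(-x)$ is a uniform limit, up to constants, of images $M_j$ made with $T$.

The maximisers $x_j$ of $M_j$ tend to $0$. At an interior maximum of an image, the contact is at the apex of the tip. Hence $M_j(x)\ge M_j(x_j)-T(x_j-x)$. In the limit $T'\le T$ on $W$, and by symmetry $T'=T$ there.

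For small $h$, the function $g_h$ involves $T$ only near $0$. By Lemma 1 the two functions $\varphi_h$ agree near $\lambda=0$. By Lemma 2 they agree at $\lambda=1$, for every test function.

Let $V(y)=F(Z)-Z(y)\ge0$. Let $h$ consist of needles of heights $s_i\ge0$ at finitely many distinct points $y_i$ inside $B(1/2)$. As their width tends to $0$, bounded convergence gives
$$\varphi_h(1)\to E\max_i\,(s_i-V(y_i))_+ .$$
When all the $s_i$ are increased together, the right derivative of this limit is the probability that $V(y_i)\le s_i$ for some $i$. By inclusion–exclusion, these probabilities determine the joint law of the $V(y_i)$, and hence that of the height differences. ∎

In particular, the averaged range $Zmax(r)$ used in [2] is determined at arbitrarily small $r$.

### Gaussian surfaces

Let $\sigma(y)^2=E(Z(y)-Z(0))^2$. From now on the tip is known.

**Theorem 2.** *Let $Z$ be centred, stationary and Gaussian, with an unknown spectral density satisfying*
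$$A^{-1}\le S(k)(1+|k|^2)^{d/2+\zeta}\le A .$$
*Here $\zeta$ is unknown and lies in a given compact subinterval of $(0,1)$. For each $\delta\in(0,1/2)$ there is $C_\delta$, depending also on $T$, $A$ and the subinterval, with the following property. If $|y_1|=r\le1/16$, $n\ge r^{-C_\delta}$ and $\eta\le r^{C_\delta}$, then the estimator constructed below satisfies*
$$|\hat\sigma/\sigma(y_1)-1|\le\delta$$
*with probability at least $1-\delta$.*

Lemma 2 alone does not give this. Two needles at distance $r$ are touched only with probability of order $r^d$, and the errors must be controlled relative to that rare event.

*Proof.* Hypothesis (G) holds with $H=\zeta$, and $\sigma(y)\asymp|y|^\zeta$ for $|y|\le1$. We treat $\zeta$ as known until step 6. Put $\nu=\zeta-\zeta^2$ and $\gamma=d/\nu$. For $\rho\le1/4$ let
$$b=\rho^\zeta,\qquad\Omega_\rho(y)=\rho^\nu\min(|y|,1)^{\zeta^2}.$$
Let $Q_\rho(s)$ be the event
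$$\max_{B(\rho)}Z\ge Z(y)-P(y)-s\,\Omega_\rho(y)\quad\text{for all }|y|\ge\rho,$$
and let $q_\rho(s)$ be its probability. Thus $Q_\rho(0)$ says that the maximiser $Y$ of $Z-P$ lies in $B(\rho)$.

We need a smooth version of $\Omega_\rho$. Summing over $\rho_j=2^j\rho\le1/4$, $j\ge0$, set
$$\omega(y)=8\rho^\nu\sum_j\rho_j^{\zeta^2}\,[1-\chi(y/\rho_j)].$$
It vanishes on $B(\rho/2)$ and equals a constant $\omega_\infty$ outside $B(1/4)$. It satisfies $\omega\le C_1\Omega_\rho$ everywhere, and $\omega\ge\Omega_\rho\ge b$ for $|y|\ge\rho$. Moreover
$$N(\omega_\infty-\omega)\le C\rho^\nu\sum_j\rho_j^{-\nu}\le C .$$

**Step 1: probability of contact.** We show that
$$q_\rho(0)\ge c\rho^d,\qquad q_\rho(s)\le C(1+s)^\gamma\rho^d\quad(s\ge0). \tag{5}$$

Let $z$ run over a grid of mesh $3\rho$ in $B(1/4)$. Consider the events that the maximum of $Z$ on $z+W$ is attained in $z+B(\rho)$. They are almost surely disjoint and have equal probabilities. The one with $z=0$ contains $Q_\rho(0)$, so $q_\rho(0)\le C\rho^d$.

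For the lower bound, let $Y_2$ maximise $Z-P_2$, where $P_2(y)=\min_{x\in B(2)}T(y-x)$. For $|z|\le1/2$ we have $P_2(z+\cdot)\le P$. Stationarity then gives $\Pr(Y_2\in z+B(\rho))\le q_\rho(0)$. Covering $B(1/2)$ by such balls yields
$$q_\rho(0)\ge c\rho^d\Pr(Y_2\in B(1/2)).$$
A fixed tall needle raises the last probability above $1/2$. It is therefore bounded below, by (2) and the Cauchy–Schwarz inequality.

Since $\Omega_{L\rho}=L^\nu\Omega_\rho$, we have
$$q_\rho(s)\le q_{L\rho}(sL^{-\nu})\qquad(L\ge1,\ L\rho\le1/4). \tag{6}$$
Let $\pi(t)$ be the probability that $Z-t\omega$ satisfies $Q_\rho(0)$. The properties of $\omega$ give $q_{\rho/2}(1/2)\le\pi(1/2)$ and $\pi(1)\le q_\rho(C_1)$. Cauchy–Schwarz in (2) gives $\pi(1/2)^2\le C\pi(0)\pi(1)$. Hence
$$q_{\rho/2}(1/2)\le C\rho^{d/2}q_\rho(C_1)^{1/2}.$$

Put $u(\rho)=\rho^{-d}q_\rho(C_1)$ and use (6) with $L^\nu=2C_1$. We obtain $u(\rho)\le Cu(2L\rho)^{1/2}$ when $2L\rho\le1/4$, and trivially $u(\rho)\le C$ otherwise. By iteration $u$ is bounded. Finally, (6) with $L^\nu=1+s$ gives (5), the case $L\rho>1/4$ being trivial.

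**Step 2: regularity at contact.** For $y,y'\in B(\rho)$ put
$$a=|y-y'|,\qquad\tau=\frac{Z(y)-Z(y')}{\sigma(y-y')},\qquad K(x)=\mathrm{Cov}(Z(x),\tau).$$
Use $\min(1,a|k|)\le(a|k|)^{2\zeta-\zeta^2}$, which holds because $2\zeta-\zeta^2<1$. For $|x'|\le\rho\le|x|$ it gives
$$|K(x)-K(x')|\le Ca^{\nu}\int S(k)|k|^{2\zeta-\zeta^2}\min(1,|x||k|)\,dk\le C\Omega_\rho(x). \tag{7}$$

Weighting by $e^{\pm\tau-1/2}$ shifts $Z$ by $\pm K$. By (7),
$$E[e^{\pm\tau};Q_\rho(s)]\le e^{1/2}q_\rho(s+C).$$
Together with (5), this gives for every $p\ge1$
$$E\big[|Z(y)-Z(y')|^p;Q_\rho(s)\big]\le C_p(1+s)^\gamma\rho^da^{p\zeta}.$$
Let $\Gamma$ be the supremum over $y,y'\in B(\rho)$ of $|Z(y)-Z(y')|/[b\,(a/\rho)^{\zeta/2}]$. Kolmogorov's continuity estimate, applied to $Z\,1_{Q_\rho(s)}$ with $p$ large, yields
$$E[\Gamma^p;Q_\rho(s)]\le C_p(1+s)^\gamma\rho^d . \tag{8}$$
The same bound follows for all $p\ge1$.

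**Step 3: contact hardly biases the increment.** Now take $\rho=4r$. Write $\sigma=\sigma(y_1)$ and $\Delta=Z(y_1)-Z(0)=\sigma\tau$. Decompose $Z=Z^\perp+\tau K$, with $Z^\perp$ independent of $\tau$. Define
$$O_s(Z)=\max_{|y|\ge\rho}\big[Z(y)-Z(0)-P(y)-s(\omega(y)+b)\big],\qquad f(s)=\Pr(O_s(Z^\perp)\le0).$$
We write $O_s$ for $O_s(Z)$.

The function $f$ is non-decreasing. The condition $O_s(Z^\perp)\le0$ is jointly convex in $(Z^\perp,s)$, so $f$ is log-concave by Prékopa's theorem [15]. (Apply the theorem to finitely many $y$ and pass to the limit.)

By (7), given $\tau$, each of the events $\{O_s\le0\}$, $\{O_s\le\Delta\}$ and $\{O_s\le b\}$ has probability between
$$f\big(s-C(1+|\tau|)\big)\quad\text{and}\quad f\big(s+C(1+|\tau|)\big). \tag{9}$$

For $s\ge0$ the event $\{O_s\le0\}$ is contained in $Q_\rho(Cs)$. Using (9) on $|\tau|\le1$, and then (5), we get $f(s)\le C(1+s)^\gamma\rho^d$.

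Conversely, $\{O_{s_0}\le0\}$ contains $Q_\rho(0)\cap\{\Gamma\le s_0\}$. By (5) and (8), this has probability at least $c\rho^d$ for a large constant $s_0$. Use (9) again. The upper bound on $f$ makes large values of $|\tau|$ negligible, so $f(s_1)\ge c\rho^d$ for some constant $s_1$.

These two bounds and concavity imply, for large $s$ and uniformly in $\rho$,
$$0\le(\log f)'\le C\,\frac{\log s}{s}\quad\text{on }[s/2,\infty). \tag{10}$$

Consider
$$D_1=E[\max(O_s,0,\Delta)-\max(O_s,0)],\qquad D_2=E[\max(O_s,b)-\max(O_s,0)].$$
The first integrand lies between $\Delta_+1_{O_s\le0}$ and $\Delta_+1_{O_s\le\Delta}$. The second lies between $b1_{O_s\le0}$ and $b1_{O_s\le b}$. Integrating (9) over $\tau$ with the help of (10) gives
$$D_1=\frac{\sigma f(s)}{\sqrt{2\pi}}\Big[1+O\Big(\frac{\log s}s\Big)\Big],\qquad D_2=b f(s)\Big[1+O\Big(\frac{\log s}s\Big)\Big]. \tag{11}$$
For the lower bounds one discards the values of $\tau$ with $C(1+|\tau|)>s/2$. Both $D_1$ and $D_2$ are at least $cb\rho^d$.

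**Step 4: three probes.** Let $w=\rho s^{-2(\gamma+1)/\zeta}$, $\chi_0=\chi(\cdot/w)$ and $\chi_1=\chi_0(\cdot-y_1)$. For large $s$ these needles are disjoint and lie in $B(\rho/2)$. Take
$$h_0=s(\omega_\infty-\omega)+sb\chi_0,\qquad h_1=h_0+sb\chi_1,\qquad h_2=h_0+b\chi_0 .$$
Splitting the maximum at $|y|=\rho$ gives
$$F(Z+h_i)-Z(0)-s(\omega_\infty+b)=\max(O_s,U_i),$$
where $U_i$ is the contribution of $B(\rho)$.

The variables $U_0,U_1,U_2$ exceed $0$, $\max(0,\Delta)$ and $b$, respectively, by an amount between $0$ and $b[\Gamma s^{-\gamma-1}+(\Gamma-s)_+]$. The first term accounts for the supports of the needles and the second for the rest of $B(\rho)$. The excess matters only when $U_i>O_s$, which implies $Q_\rho(Cs)$. By (8), with $p=1$ and $p=\gamma+2$,
$$\psi_i(1)=D_i+O(b\rho^d/s),\qquad\text{where }\psi_i=\varphi_{h_i}-\varphi_{h_0},\quad i=1,2. \tag{12}$$

**Step 5: extrapolation of bounded degree.** Let $h^t=h_0+t(h_i-h_0)$ for $0\le t\le1$. Then $N(h^t)\le C_s$ and $\|h^t\|_{C^2}\le C_s\rho^{-2}$, with $C_s$ independent of $\rho$. Differentiating in $t$ and using (2), we find
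$$\psi_i(\lambda)=\lambda\int_0^1E\big[(h_i-h_0)(Y)\,e^{\lambda I_{h^t}-\lambda^2N(h^t)^2/2}\big]\,dt .$$
Both sides are entire, so this holds for complex $\lambda$.

Now $|h_i-h_0|\le sb\,1_{B(\rho)}$. Also $|h^t(y)-h^t(y')|\le Cs\,\Omega_\rho(y)$ for $|y'|\le\rho\le|y|$. Taking moduli and applying (2) at $\mathrm{Re}\,\lambda$, we obtain for $|\lambda|\le3$
$$|\psi_i(\lambda)|\le C_s\,b\,q_\rho(Cs)\le C_s'\,b\rho^d .$$

Apply (3) to the three probes, with a common $\lambda_0=c_s\rho^2$. Cauchy's estimate on circles of radius $2$ shows that $\hat\varphi_{h_i}-\hat\varphi_{h_0}$ estimates $\psi_i(1)$ with root mean square error at most
$$C_s'\,b\rho^d\,2^{-m}+4(2e/\lambda_0)^m\varepsilon . \tag{13}$$
Define
$$\hat\sigma=\sqrt{2\pi}\,b\;\frac{\hat\varphi_{h_1}-\hat\varphi_{h_0}}{\hat\varphi_{h_2}-\hat\varphi_{h_0}} .$$
Choose $s$ large in terms of $\delta$, and then $m$ large in terms of $s$. Neither depends on $r$. So the second term of (13) is negligible once $\varepsilon$ is below a fixed power of $r$. By (11), (12) and Chebyshev's inequality, $\hat\sigma$ has relative error at most $\delta$, except with probability $\delta r$.

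**Step 6: unknown $\zeta$.** Steps 3–5 use the probes only through bounds that allow constant factors. They remain valid if $b$ and $\omega$ are built from a value $\zeta'$ with $|\zeta'-\zeta|\le C/\log(1/r)$, since all coefficients then change by bounded factors. The exponent defining $w$ may be replaced by its maximum over the subinterval.

Start from the multiple $2^jy_1$ whose length lies in $(1/32,1/16]$, where any $\zeta'$ in the subinterval will do. Then halve the vector repeatedly, using fresh images each time. If the previous length was $r'$, take $\zeta'=\log\hat\sigma/\log r'$, truncated to the subinterval. This has the required accuracy, because $\hat\sigma\asymp r'^{\,\zeta}$. There are at most $\log_2(1/r)$ stages, so the total failure probability is at most $\delta$. ∎

### Two regimes

Let $Z_\theta$ be centred and Gaussian, with stationary increments, $Z_\theta(0)=0$ and
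$$\sigma(y)^2=a_1^2|y|^{2\zeta_1}+a_2^2|y|^{2\zeta_2}. \tag{14}$$
This has the same asymptotic regimes as the fit of [2], with $\zeta_{QS}=\zeta_1$, $\zeta=\zeta_2$ and $\xi_{QS}=(a_1/a_2)^{1/(\zeta_2-\zeta_1)}$. The parameter $\theta=(a_1,a_2,\zeta_1,\zeta_2)$ ranges over a compact convex set $\Theta$ with non-empty interior, on which $a_i>0$ and $0<\zeta_1<\zeta_2<1$.

Here the instrumental error need not vanish. An *instrument of accuracy* $\eta$ has finitely many pixels $x_i\in W$, and every point of $W$ is within $\eta$ of one of them. It records $M(x_i)+e_i$. The noise is independent of $Z$, has a known law, and satisfies $E\max_i|e_i|\le\eta$. We compute $\Psi_h$ from these records, with maxima over the pixels, and call its mean $\mu_h(\theta)$.

**Theorem 3.** *There are $\eta_0>0$, $C$ and admissible $h_1,\dots,h_J$, depending only on $T$ and $\Theta$, with the following property. For every instrument of accuracy $\eta_0$, any minimiser $\hat\theta\in\Theta$ of $\max_j|\overline\Psi_{h_j}-\mu_{h_j}(\hat\theta)|$ satisfies*
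$$\sup_{\theta\in\Theta}E|\hat\theta-\theta|^2\le C/n .$$
*The same rate follows for $\xi_{QS}$. For a given instrument with independent Gaussian pixel noise, no estimator of $\theta$ has a better rate.*

*Proof.* Since $|\Psi_{h_j}|\le1$, the upper bound follows from the stability estimate
$$|\theta-\theta'|\le C\max_{j\le J}|\mu_{h_j}(\theta)-\mu_{h_j}(\theta')|, \tag{15}$$
which we now prove.

Realise all the $Z_\theta$ on two independent white noises, through the kernels $(e^{ik\cdot y}-1)|k|^{-\zeta_i-d/2}$. Derivatives in $\theta$ only insert powers of $\log|k|$. By Kolmogorov's estimate on dyadic balls, $Z_\theta$ and $\nabla_\theta Z_\theta$ are jointly continuous and bounded by $\Lambda(1+|y|)^\beta$. Here $\beta<1$ and $\Lambda$ has all moments. As $T$ grows at least linearly, all contact points lie within $C(1+\Lambda)^{1/(1-\beta)}$ of the origin.

Write $\dot Z=v\cdot\nabla_\theta Z_\theta$ for a unit vector $v$. Let $Y_h$ be the almost surely unique maximiser of
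$$Z_\theta(y)-\min_i\,[T(y-x_i)-g_h(x_i)-e_i].$$
Differentiating the maximum gives
$$\partial_v\mu_h(\theta)=E[\dot Z(Y_h)-\dot Z(Y_0)]. \tag{16}$$

As $\eta\to0$, the minimum over pixels converges to $P-h$, locally uniformly and in probability, by the proof of Lemma 1. Uniqueness of the maximiser and dominated convergence show that (16) is continuous in $(\theta,v,h)$. They also show that it converges, uniformly in $(\theta,v)$, to its value for the exact image.

Let $(h_j)$ be dense, in the uniform norm, among the admissible functions. If (15) fails for all choices of $J$, $C$ and $\eta_0$, then for each integer $\ell$ there are an instrument of accuracy $1/\ell$ and $\theta_\ell\ne\theta'_\ell$ with
$$\max_{j\le\ell}|\mu_{h_j}(\theta_\ell)-\mu_{h_j}(\theta'_\ell)|\le|\theta_\ell-\theta'_\ell|/\ell .$$
Along a subsequence, $\theta_\ell\to\theta$, $\theta'_\ell\to\theta'$, and the direction of $\theta'_\ell-\theta_\ell$ tends to some $v$. Integrating (16) along the segments, we obtain for the exact image and every admissible $h$
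$$\int_0^1\partial_v\mu_h\big(\theta+t(\theta'-\theta)\big)\,dt=0 .$$

If $\theta\ne\theta'$, then $\mu_h(\theta)=\mu_h(\theta')$ for all admissible $h$. By the proof of Theorem 1, the two functions (14) agree near $0$. This is impossible.

If $\theta=\theta'$, then $E\dot Z(Y_h)=E\dot Z(Y_0)$ for all admissible $h$. From here on $Y_h$ maximises $Z_\theta+h-P$, for any test function $h$. Choose $I_h$ in the Gaussian space of $Z_\theta$ and put $\dot h(y)=\mathrm{Cov}(I_h,\dot Z(y))$. The weight in (2) shifts $\dot Z$ by $\lambda\dot h$, so
$$E\dot Z(Y_{\lambda h})=E\big[(\dot Z-\lambda\dot h)(Y_0)\,e^{\lambda I_h-\lambda^2\mathrm{Var}(I_h)/2}\big].$$
The right side is entire in $\lambda$. Thus $E\dot Z(Y_h)=E\dot Z(Y_0)$ for every test function.

Take one needle at $0$. Let its width tend to $0$, and then its height to infinity. Since $Y_h$ either lies in $W$ or equals $Y_0$, dominated convergence gives $E\dot Z(Y_0)=E\dot Z(0)=0$. Two needles of equal height, at $0$ and at $y$, then give
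$$0=E[\dot Z(y);Z_\theta(y)>0]=\partial_v\sigma(y)/\sqrt{2\pi}\qquad(0<|y|<1/2).$$
The four functions $r^{2\zeta_i}$ and $r^{2\zeta_i}\log r$ are linearly independent, and $a_i>0$. Hence $v=0$, a contradiction. This proves (15).

For the lower bound, let the pixel noise have variance $\sigma_e^2$. By convexity, the relative entropy between the laws of one record under $\theta$ and $\theta'$ is at most
$$\frac1{2\sigma_e^2}\sum_iE\big(M_\theta(x_i)-M_{\theta'}(x_i)\big)^2\le C|\theta-\theta'|^2 .$$
By Pinsker's inequality, two parameters at distance $cn^{-1/2}$ cannot be reliably distinguished from $n$ records. ∎

## III. DISCUSSION

The length $\Delta x_c$ of [4] marks where the correlation function of the *image* departs from that of the surface. The above results show that the surface statistics remain measurable below it. Theorem 3 also shows that matching simulated to measured images is a well-posed way of finding the parameters of (14). In that model, the two fits proposed in [2] can be separated with AFM data alone, even if $\xi_{QS}$ is smaller than both $\Delta x_c$ and the pixel spacing.

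Flattened tips such as $|u|^4$, considered in [4], reduce to our case. Choose a small $u_0$ near which $T$ has a continuous positive definite Hessian. Replace $T(u)$ by $T(u_0+u)-T(u_0)-u\cdot\nabla T(u_0)$, and subtract $y\cdot\nabla T(u_0)$ from $Z(y)$. The image only undergoes a known translation and tilt. The proofs tolerate this known slope, provided that the needle at $y_1$ in step 4 is raised by $y_1\cdot\nabla T(u_0)$. The identification of the tip is done before this change.

Some hypothesis on the surface is necessary. For small $w$, the crevices $X_1=-\chi(y/w)$ and $X_2=X_1-\chi(2y/w)$ have the same image, so (G) cannot simply be dropped from Theorem 1. Now add $G$, with $H<1$. The images still coincide unless $G$ varies by $1/2$ on $B(3w)$, since otherwise every point of $B(w/2)$ is screened by a point at distance $2w$. This has probability at most $2\exp(-cw^{-2H})$. The polynomial cost of Theorem 2 therefore does not extend to all surfaces obeying (G).

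No measurement or simulation is reported here, and we do not re-estimate the values $0.5$ and $0.8$. The exponent $C_\delta$ is not optimised, and the constants of Theorem 3 come from compactness, so we do not know how many images a given experiment would need. Rigid contact and independent images are assumed. For $d=2$ the method needs full maps rather than isolated scan lines.

In conclusion, a finite tip hides parts of each fracture surface, but under (G) it hides nothing of their law. For Gaussian surfaces, the roughness below the tip cut-off is measurable at polynomial cost, and the two exponents and their crossover are measurable at the optimal statistical rate.
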